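# Hedonic diversity games: individual stability by maximality, core hardness by kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

Bredereck, Elkind and Igarashi proved that every single-peaked hedonic diversity game has an individually stable outcome, computable in polynomial time. Boehmer and Elkind simplified the proof and removed single-peakedness. We give a simpler proof of the general statement: we choose two maximal sets, and one chain of inequalities shows that any deviation would enlarge one of them. The proof needs no deviation dynamics, no asymmetry between the colours, and no division of the agents into cases. We also give a short proof, starting from SAT, of the other headline result of Bredereck, Elkind and Igarashi: deciding whether the core is non-empty is NP-complete.

## 1. Definitions and results

A *diversity game* has a set $N=R\sqcup B$ of $n\ge1$ agents, coloured red and blue. A *coalition* is a non-empty set $S\subseteq N$, and its *ratio* is $\theta(S)=|S\cap R|/|S|$. It is *mixed* if it contains both colours, and *homogeneous* otherwise.

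Each agent $i$ has a weak order $\succeq_i$ on the possible ratios, and compares coalitions by their ratios. Write $h_i=\theta(\{i\})$. This is the ratio of every homogeneous coalition containing $i$. A coalition $S$ is *individually rational* (IR) if $\theta(S)\succeq_i h_i$ for all $i\in S$.

An *outcome* is a partition $\pi$ of $N$, and $\pi(i)$ is the part containing $i$. An outcome is IR if all its parts are.

- A *deviation* of agent $i$ is a move to some $T\in\pi\cup\{\varnothing\}$ with $i\notin T$, such that every $j\in T\cup\{i\}$ weakly prefers $T\cup\{i\}$ to $\pi(j)$, and $i$ does so strictly. An outcome with no deviation is *individually stable*.
- A coalition $S$ *blocks* $\pi$ if every $j\in S$ strictly prefers $S$ to $\pi(j)$. The *core* is the set of outcomes that no coalition blocks.

**Theorem 1.** *Every diversity game has an individually stable outcome. One can be found in polynomial time, using $O(n^2)$ preference comparisons.*

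**Theorem 2.** *Deciding whether a diversity game has a non-empty core is NP-complete. This holds even if all orders are strict and each agent ranks at most two ratios above being alone.*

### Previous work

The main result of Bredereck, Elkind and Igarashi [1, Section 4] is existence and polynomial-time computability as in Theorem 1, for strict single-peaked orders. Their proof adapts an algorithm of Bogomolnaia and Jackson [2] and takes about a dozen lemmas.

Boehmer and Elkind [3, Theorem 4.1] proved the result for arbitrary weak orders. Theirs is the simplest previous proof that I know. Later work treats the convergence of deviation dynamics [4] and games with more colours [5]. The recent potential function of Alimi et al. [6] concerns games in which all agents maximize, or all minimize, the share of their own type, so it does not give Theorem 1.

NP-completeness of the core problem is proved in [1, Section 3]. That proof is a reduction from anonymous hedonic games, and it relies on Ballester's NP-hardness theorem for those games [7].

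### What is new

The contribution is the two proofs.

For Theorem 1, I keep two ideas of Boehmer and Elkind: start from a largest IR coalition of ratio $1/2$, and end with one coalition plus singletons. I replace their deviation process and its case analysis by a static extremal argument, in which each agent has one fixed *floor*. Section 3 compares the two proofs. As a by-product, a stable outcome can also be found by counting alone, in logarithmic space.

For Theorem 2, the proof assumes only the NP-hardness of SAT. It also gives the restriction to two ratios per agent, which is best possible.

## 2. Proof of Theorem 1

Let $A$ be the union of a maximal family of disjoint IR red–blue pairs. Give each agent $j$ the *floor*

$$
f_j=\begin{cases}1/2 & \text{if } j\in A,\\ h_j & \text{if } j\notin A.\end{cases}
$$

Call a set $C\supseteq A$ *admissible* if $\theta(C)\succeq_j f_j$ for all $j\in C$. The set $A$ is admissible (vacuously, if it is empty). Choose an admissible $C$ that cannot be enlarged by one agent to another admissible set. Let $\pi$ consist of $C$ and singletons. In $\pi$, every agent gets at least her floor.

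Suppose that agent $i$ has a deviation, and let $D$ be the coalition it creates. Then

$$
\theta(D)\ \succeq_j\ \theta(\pi(j))\ \succeq_j\ f_j\ \succeq_j\ h_j
\qquad\text{for all } j\in D, \tag{1}
$$

and the first step is strict for $j=i$.

We cannot have $D=C\cup\{i\}$, because (1) would make this set admissible. So $D$ consists of $i$ and at most one other agent, who is outside $C$ and hence outside $A$. Since $\theta(D)\succ_i h_i$, the coalition $D$ is a red–blue pair, and by (1) it is IR. Since $1/2=\theta(D)\succ_i f_i$, agent $i$ is outside $A$ too. Thus $D$ could be added to the maximal family of pairs, a contradiction.

To compute $\pi$, find $A$ by comparing $1/2$ with each $h_j$ and pairing greedily. Then start from $C=A$ and add agents one at a time, keeping $C$ admissible, for as long as possible. There are at most $n$ additions. In each round there are at most two candidate ratios, one for each colour of the new agent, so $2n$ comparisons with the floors suffice. ∎

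## 3. Comparison with the proof of Boehmer and Elkind

Nothing in this section is needed for the proofs of the theorems.

The proof in [3] is already short. It starts from a coalition $C_0$, which is our $A$, and then takes three steps.

1. It runs a process in which outsiders deviate into the coalition, each with the consent of the current members. The process stops at a coalition $C_1$.
2. It assumes without loss of generality that red is the scarcer colour among the agents who accept ratio $1/2$. It deduces that every red agent outside $C_0$ rejects that ratio.
3. It proves stability separately for the agents in $C_0$, in $N\setminus C_1$, and in $C_1\setminus C_0$, splitting the last class again by colour. For two of these classes it follows the agents' preferences through the history of the process.

In Section 2, fixed floors replace the process, so there is no history to follow. Step 2 is not needed. The separate arguments of step 3 are replaced by the single chain (1), which holds for the deviator and her hosts alike, whatever their colours and positions.

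The construction itself also changes. Enlarging an admissible set may hurt its members, provided they stay at or above their floors. The following two consequences show what is gained by removing the process and the colour asymmetry.

**A stable outcome by counting.** We may take $C$ to be an admissible set of maximum size, and such a set can be found directly. For $|A|/2\le r\le|R|$ and $|A|/2\le b\le|B|$ with $r+b\ge1$, put

$$
W(r,b)=\{\,j\in N:\ r/(r+b)\succeq_j f_j\,\}.
$$

A set $C$ with $r$ red and $b$ blue agents is admissible exactly when $A\subseteq C\subseteq W(r,b)$. Such a set therefore exists exactly when $W(r,b)$ contains $A$, at least $r$ red agents, and at least $b$ blue agents. These tests are independent of one another, and we choose a successful pair with $r+b$ largest. If we always select the lowest-numbered eligible agents for $A$ and $C$, a constant number of counters suffices. So, when the orders are given as tables, the construction runs in logarithmic space.

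For example, take one red and four blue agents who all rank $1/5$ first, where the blue agents prefer being alone to ratio $1/2$. The algorithm of [3] leaves everyone alone [3, Example 4.3]. The largest admissible set is $N$, which is everyone's first choice.

**Colours are inessential.** Let the agents have arbitrary weak orders on the coalitions containing them, and let $G$ be any graph on $N$. Suppose that each agent $i$ weakly prefers

- (a) being alone to any pair $\{i,j\}$ that is not an edge, and
- (b) any union of disjoint edges that contains her to any edge $\{i,j\}$.

Then the same proof gives an individually stable outcome. Let $A$ be the union of a maximal family of disjoint IR edges. Let the floor of $j$ be the coalition $A$ if $j\in A$, and $\{j\}$ otherwise. By (b), each floor is at least as good as being alone, so (1) holds with coalitions in place of ratios. In the final step, (a) shows that $D$ is an edge, (1) shows that it is IR, and (b) shows that $i\notin A$. Diversity games satisfy (a) and (b) with $G$ the complete bipartite graph between $R$ and $B$.

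## 4. Proof of Theorem 2

**Membership in NP.** Some coalition of $r$ red and $b$ blue agents blocks $\pi$ exactly when at least $r$ red and at least $b$ blue agents strictly prefer $r/(r+b)$ to their ratio in $\pi$. We can check this for all pairs $(r,b)$ in polynomial time.

**Kernels.** A *kernel* of a loopless digraph is an independent set $K$ of vertices such that every vertex outside $K$ has an arc into $K$. A directed triangle has no kernel. Chvátal [8] showed that deciding whether a kernel exists is NP-hard. We include the argument for completeness.

Given a CNF formula, take a vertex for each literal, with arcs in both directions between $x$ and $\neg x$. For each clause, add a directed triangle, with arcs from all three of its vertices to all literals of the clause. The true literals of a satisfying assignment form a kernel. Conversely, a kernel contains exactly one of $x$ and $\neg x$, since each is the other's only out-neighbour. It also contains a literal of every clause, since otherwise it would restrict to a kernel of that clause's triangle. So it defines a satisfying assignment.

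**The game.** We now turn any loopless digraph into a game whose core outcomes correspond to kernels. The link between stability and kernels is classical [9, 10]. Padding a coalition so that its size or ratio identifies it is also a known device; see [11, Section 5] and [3, Theorem 3.1].

Let the digraph have vertices $1,\dots,p$ and $m$ arcs. Each arc is a blue agent. For each vertex $v$, let $S_v$ consist of

- the arcs entering or leaving $v$,
- one new red agent, and
- enough new blue agents to make $|S_v|=m+v+1$.

The ratios $t_v=\theta(S_v)=1/|S_v|$ are distinct and lie strictly between $0$ and $1$. The preferences begin as follows, with all other ratios placed below in any strict order:

$$
\text{arc } u\to v:\quad t_v\succ t_u\succ 0,
\qquad\qquad
\text{new agent } i\in S_v:\quad t_v\succ h_i .
$$

The game can be built in polynomial time.

**The mixed IR coalitions are exactly the sets $S_v$.** Each $S_v$ is mixed and IR. Conversely, a mixed IR coalition must have ratio $t_v$ for some $v$. It lies inside $S_v$, because nobody else accepts that ratio. It has at least $|S_v|$ members, because it contains a red agent and has ratio $1/|S_v|$. So it equals $S_v$.

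**Core outcomes correspond to kernels.** A core outcome is IR, since otherwise a singleton blocks it. Distinct sets $S_u$ and $S_v$ meet exactly when $u$ and $v$ are adjacent. Hence an IR outcome $\pi$ consists of the sets $S_v$, for $v$ in some independent set $K$, together with homogeneous coalitions. Every independent set arises in this way.

Every member of a coalition that blocks $\pi$ strictly prefers it to being alone. Such a coalition is therefore mixed and IR, and it is not a part of $\pi$. So it equals $S_u$ for some $u\notin K$.

Fix $u\notin K$. The new agents of $S_u$ and the arcs entering $u$ all gain by forming $S_u$, since $t_u$ is their first choice and they do not have it. An arc $u\to v$ gains exactly when $v\notin K$. Thus $S_u$ blocks $\pi$ exactly when $u$ has no arc into $K$.

Therefore $\pi$ is in the core if and only if $K$ is a kernel. ∎

**Remarks.** Applying the construction to a directed triangle gives a diversity game with an empty core. A single-peaked example, which I do not reprove, is given in [1].

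The bound of two ratios in Theorem 2 is best possible. Suppose the orders are strict and each agent ranks at most one ratio above being alone. Form a maximal family of disjoint mixed IR coalitions, and leave all other agents alone. The agents in these coalitions have their first choice. A blocking coalition would therefore be mixed, IR and disjoint from them, contrary to maximality. So the core is always non-empty in this case.
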